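\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\begin{document}
\title{A short proof of Voisin's criterion for coniveau $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The purpose of this note is to give a short proof of the main theorem of \cite{voisin}, which reduces the generalized Hodge conjecture for complete intersections of coniveau $2$ to the bigness of one cycle class on their variety of lines.

We work over $\mathbb{C}$. A rational Hodge structure $L$ has coniveau $\geq c$ if $L^{u,v}=0$ whenever $\min(u,v)<c$. Grothendieck's form of the generalized Hodge conjecture for coniveau $c$ reads as follows.
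\begin{conj}\label{GHC} (cf \cite{grothendieck}) Let $X$ be smooth and projective. Any sub-Hodge structure $L\subset H^k(X,\mathbb{Q})$ of coniveau $\geq c$ restricts to zero outside some closed algebraic subset of codimension $\geq c$.
\end{conj}

Let $X\subset\mathbb{P}^n$ be a smooth complete intersection of multidegree $d_1\leq\ldots\leq d_r$. There is nothing to prove for a linear space, so we assume $d_r\geq2$. We put
$$m:=n-r=\dim X,\qquad s:=n-\sum_id_i,\qquad h:=c_1(\mathcal{O}_X(1)).$$
Outside degree $m$ the cohomology of $X$ is spanned by powers of $h$, so only $H^m(X,\mathbb{Q})$ is at issue. By Griffiths' theory of residues (see \cite{voisin}, theorem 0.3), its primitive part has coniveau $\geq2$ exactly when
\begin{equation}\label{estimate}
n\geq\sum_id_i+d_r,\quad\mbox{that is,}\quad s\geq d_r.
\end{equation}
We assume (\ref{estimate}) throughout. It implies $s\geq2$ and $m\geq3$.

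Let $F$ be the variety of lines of $X$, with its universal line
$$\begin{matrix}P&\stackrel{q}{\rightarrow}&X\\ p\downarrow\phantom{p}&&\\ F.&&\end{matrix}$$
In our range $F$ is connected, and for generic $X$ it is smooth of dimension $m+s-2$ (see \cite{DM}, th\'eor\`eme 2.1). The lines of $X$ on which a generic form $G$ of degree $s-1$ vanishes then form a smooth subvariety $F_G\subset F$ of dimension $m-2$.

\begin{Defi} For $Y$ smooth and projective, let $Alg_k(Y)\subset H^*(Y,\mathbb{R})$ be the real span of the classes of $k$-dimensional subvarieties. The convex cone they generate is the {\rm effective cone}, and its interior points in $Alg_k(Y)$ are the {\rm big} classes.
\end{Defi}

The following is theorem 0.8 of \cite{voisin} (see also theorem 3.1 there).
\begin{theo}\label{main} (Voisin) Suppose that (\ref{estimate}) holds, and that $[F_G]$ is big for the very general complete intersection of multidegree $d_1\leq\ldots\leq d_r$ in $\mathbb{P}^n$. Then every smooth complete intersection $X$ of this multidegree contains a closed algebraic subset $Z$ of codimension $\geq2$ such that the restriction map
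$$H^m(X,\mathbb{Q})\rightarrow H^m(X\setminus Z,\mathbb{Q})$$
is zero. In particular, conjecture \ref{GHC} holds for $X$ and $c=2$.
\end{theo}

The proof in \cite{voisin} has three main steps. The first is the injectivity of $p_*q^*$ on primitive cohomology, which is quoted (see Shimada \cite{shimada}). The second shows that the image is primitive for the Pl\"ucker class $l$, by degenerating $X$ to a nodal variety and using the action of monodromy on vanishing cycles. The third writes a multiple of $[F_G]$ as $l^s+[E]$ with $E$ effective, and plays the Hodge-Riemann relations on $F$ against those on the desingularized components of $E$.

Two other papers are close to what we do. For hypersurfaces of degree $d$ in $\mathbb{P}^{2d-1}$, Kuznetsov, Manivel and Markushevich (\cite{KMM}, lemma 1.3) obtain the injectivity by computing in the cohomology ring of $P$ and comparing the intersection forms of $X$ and $F$, following Beauville and Donagi \cite{BD}. Fu (\cite{fu}, proposition 3.5) carries out Voisin's third step for an arbitrary big class, and deals with non primitive classes by adding a linear section.

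Our proof starts from a class $a\in H^m(X)$ which would contradict the theorem, namely one which vanishes on all varieties of dimension $\leq m-2$ mapping to $X$. Then $\eta=p_*q^*a$ vanishes in dimension $\leq m-3$, so it is automatically primitive on \emph{every} variety of dimension $m-2$. Hence $\eta\cup\overline{\eta}$ has a constant sign on the whole effective cone. It vanishes at the interior point $[F_G]$, so it vanishes on the whole cone, and this forces $a=0$.

The second step thus disappears, and with it vanishing cycles, monodromy and the primitive cohomology of $F$. We need neither Shimada's theorem, nor a comparison of intersection forms, nor a decomposition of the big class, and the Hodge-Riemann relations are used once. The idea of applying them on effective cycles is Voisin's. Our proposition \ref{propbig} is a reformulation of Fu's statement, with a shorter proof, and the use of the relation $h\cup a=0$ on $P$ in lemma \ref{lines} comes from \cite{BD}, \cite{KMM}. Both are proved here from the standard theorems in \cite{book} and resolution of singularities.

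The argument consists of lemma \ref{lines}, proposition \ref{propbig} and theorem \ref{mmain}. Section \ref{specsec} supplies the routine passage from the very general $X$ to all smooth ones, which is left implicit in \cite{voisin}. As in that paper, the bigness of $[F_G]$ remains a hypothesis. Voisin conjectures that ``very moving'' subvarieties have a big class, and shows that $F_G$ is very moving. In section \ref{movsec}, which is not needed for theorem \ref{main}, we also give a direct proof of this last fact.

\section{Primitive classes and the variety of lines}
In this section we draw two consequences from the relation $h\cup a=0$. We assume that $F$ is smooth of dimension $m+s-2$.

Let $\mathcal{E}$ be the rank $2$ bundle $p_*q^*\mathcal{O}_X(1)$. The forms of degree $s-1$ generate the rank $s$ bundle $S^{s-1}\mathcal{E}$. A generic one is thus a transverse section, and
$$[F_G]=c_s(S^{s-1}\mathcal{E}).$$
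The lines of $X$ through a given point are defined in $\mathbb{P}^{n-1}$ by the homogeneous components of the equations of $X$ at that point. These are $\sum_id_i\leq n-1$ equations, so $q$ is surjective. It follows that $q^*$ is injective on cohomology (\cite{book}, I, 7.3.2).

\begin{lemm}\label{lines} Let $a\in H^m(X,\mathbb{C})$ satisfy $h\cup a=0$, and let $\eta:=p_*q^*a\in H^{m-2}(F,\mathbb{C})$. Then:
\begin{enumerate}
\item $[F_G]\cup\eta=0$.
\item If $\eta=0$, then $a=0$.
\end{enumerate}
\end{lemm}
{\bf Proof.} 1) Evaluation makes $q^*\mathcal{O}_X(s-1)$ a quotient of $p^*S^{s-1}\mathcal{E}$. By the Whitney formula, the top Chern class $p^*[F_G]$ is divisible by $q^*h$. As $q^*h\cup q^*a=0$, we get
$$[F_G]\cup\eta=p_*(p^*[F_G]\cup q^*a)=0.$$

2) The class $q^*h$ has degree $1$ on the fibers of the $\mathbb{P}^1$-bundle $p$. By the projective bundle formula (\cite{book}, I, 7.3.3), $\eta=0$ implies that $q^*a=p^*\theta$ for some class $\theta$ on $F$. Then
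$$\theta=p_*(q^*h\cup p^*\theta)=p_*q^*(h\cup a)=0.$$
Hence $q^*a=0$ and $a=0$.
\cqfd

\section{A vanishing statement for big classes}
We need the Hodge-Riemann relations only in middle degree (\cite{book}, I, 6.3.2). Let $M$ be smooth and projective of dimension $k$, and let $\beta\in H^{u,v}(M)$, $u+v=k$, be a non zero class whose product with some ample class is zero. Then
\begin{equation}\label{HR}
(-1)^{\frac{k(k-1)}{2}}i^{u-v}\int_M\beta\cup\overline{\beta}>0.
\end{equation}

\begin{prop}\label{propbig} (cf \cite{fu}) Let $Y$ be smooth, connected and projective, and let $\eta\in H^{u,v}(Y)$, where $k:=u+v$ satisfies $1\leq k\leq\dim Y$. Assume that:
\begin{enumerate}
\item $f^*\eta=0$ for every morphism $f:T\rightarrow Y$ with $T$ smooth and projective of dimension $<k$.
\item $\gamma\cup\eta=0$ for some big class $\gamma\in Alg_k(Y)$.
\end{enumerate}
Then $\eta=0$.
\end{prop}
{\bf Proof.} For $\alpha\in Alg_k(Y)$, put
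$$\phi(\alpha):=(-1)^{\frac{k(k-1)}{2}}i^{u-v}\int_Y\alpha\cup\eta\cup\overline{\eta}.$$
Let $V\subset Y$ be irreducible of dimension $k$, and let $\tau:\widetilde{V}\rightarrow Y$ be a projective desingularization of $V$. By the first assumption, $\tau^*\eta$ vanishes on a smooth hyperplane section $H$ of $\widetilde{V}$, so $[H]\cup\tau^*\eta=0$. By (\ref{HR}) we have $\phi([V])\geq0$, with equality only if $\tau^*\eta=0$.

Thus $\phi$ is a real linear form which is non negative on the effective cone. It vanishes at the interior point $\gamma$, so it is identically zero. Therefore $\tau^*\eta=0$ for every $V$. Take for $V$ a smooth linear section of $Y$ of dimension $k$. The restriction $H^k(Y,\mathbb{C})\rightarrow H^k(V,\mathbb{C})$ is injective by the Lefschetz hyperplane theorem (\cite{book}, II, 1.2.2), and so $\eta=0$.
\cqfd

\section{On the support of the middle cohomology}
We now prove theorem \ref{main}. For $Z\subset X$ closed algebraic, consider the exact sequence
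$$H^m_c(X\setminus Z,\mathbb{Q})\rightarrow H^m(X,\mathbb{Q})\rightarrow H^m(Z,\mathbb{Q}).$$
Its first map is Poincar\'e dual to the restriction to $X\setminus Z$. The conclusion of theorem \ref{main} is therefore equivalent to the following property of $X$:
\begin{quote}
$(*)$ For some closed algebraic subset $Z\subset X$ of dimension $\leq m-2$, the map $H^m(X,\mathbb{Q})\rightarrow H^m(Z,\mathbb{Q})$ is injective.
\end{quote}

\begin{theo}\label{mmain} If $F$ is smooth of dimension $m+s-2$ and $[F_G]$ is big, then $X$ satisfies $(*)$.
\end{theo}
{\bf Proof.} Let $K\subset H^m(X,\mathbb{Q})$ be the intersection of the kernels of $g^*$, for all morphisms $g$ to $X$ from smooth projective varieties of dimension $\leq m-2$. Since $H^m(X,\mathbb{Q})$ is finite dimensional, finitely many $g$ suffice to define $K$. If $K=0$, we can take for $Z$ the union of their images. As $K$ is a sub-Hodge structure, it is enough to show that any $a\in K_\mathbb{C}$ of pure Hodge type is zero.

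First, $h\cup a=0$. Indeed, $H^{m+2}(X,\mathbb{C})$ is dual to $H^{m-2}(X,\mathbb{C})$, which by the Lefschetz hyperplane theorem is zero for $m$ odd and spanned by $h^{\frac{m}{2}-1}$ for $m$ even. In the latter case $m\geq4$, and $\int_Xh^{\frac{m}{2}}\cup a=0$ because $a$ vanishes on a smooth linear section of dimension $\frac{m}{2}\leq m-2$.

The class $\eta:=p_*q^*a$ is of pure type and has degree $m-2$. Let $f:T\rightarrow F$ be a morphism, with $T$ smooth and projective of dimension $<m-2$, and let
$$\begin{matrix}P_T&\stackrel{q_T}{\rightarrow}&X\\ p_T\downarrow\phantom{p_T}&&\\ T&&\end{matrix}$$
be the induced family of lines. The variety $P_T$ is smooth and projective of dimension $\leq m-2$, so $q_T^*a=0$. Integration along the fibers of a bundle commutes with base change, whence
$$f^*\eta=p_{T*}q_T^*a=0.$$
Moreover $[F_G]\cup\eta=0$ by lemma \ref{lines}, 1). Proposition \ref{propbig} now gives $\eta=0$, and lemma \ref{lines}, 2) gives $a=0$.
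\cqfd

\subsection{On special complete intersections}\label{specsec}
Let $U$ be the irreducible variety of $r$-tuples of equations defining a smooth complete intersection of the given multidegree, and let $\mathcal{X}\rightarrow U$ be the universal family. We use the following standard fact.
\begin{lemm}\label{spec} The points $t\in U$ such that $X_t$ satisfies $(*)$ form a countable union of closed algebraic subsets.
\end{lemm}
{\bf Proof of theorem \ref{main}.} By theorem \ref{mmain}, property $(*)$ holds outside a countable union of proper closed algebraic subsets of $U$. By Baire's theorem, countably many such subsets cannot cover $U$. One of the closed subsets in lemma \ref{spec} is thus equal to $U$.
\cqfd
\noindent{\bf Proof of lemma \ref{spec}.} The subschemes of dimension $\leq m-2$ of the fibers $X_t$ are parameterized by countably many relative Hilbert schemes, each projective over $U$. Let $B$ be one of them, let $\pi:\mathcal{X}_B\rightarrow B$ be the pulled-back family, and let $\rho:\mathcal{Z}\rightarrow B$ be the universal subscheme. Put
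$$\mathcal{K}:={\rm Ker}\,(R^m\pi_*\mathbb{Q}\rightarrow R^m\rho_*\mathbb{Q}).$$
By proper base change, $\mathcal{K}_b$ is the kernel of $H^m(X_b,\mathbb{Q})\rightarrow H^m(Z_b,\mathbb{Q})$. The higher direct images of $\mathbb{Q}$ by an algebraic morphism are algebraically constructible (\cite{dimca}, theorem 4.1.5), so the set $B_0:=\{b\in B,\ \mathcal{K}_b=0\}$ is constructible. Since $\mathcal{K}$ is a subsheaf of a local system, a non zero germ of $\mathcal{K}$ stays non zero at nearby points. Hence $B_0$ is closed in the classical topology and, being constructible, it is Zariski closed. Its image in $U$ is closed too, and the set in the lemma is the union of these images.
\cqfd

\begin{rema}{\rm The only property of $[F_G]$ we used, apart from bigness, is that its pull-back to $P$ is divisible by $q^*h$. It can therefore be replaced by any big class in $Alg_{m-2}(F)$ which is divisible by $c_2(\mathcal{E})$ (compare \cite{voisin}, lemma 2.10).}
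\end{rema}

\section{On the deformations of the varieties $F_G$}\label{movsec}
Following \cite{voisin}, a smooth subvariety of dimension $k$ of $F$ is {\it very moving} if the tangent spaces to its smooth deformations in $F$ fill in a dense Zariski open subset of the Grassmann bundle $Grass(k,T_F)$. The next result is theorem 1.2 of \cite{voisin}, where it is proved by computing the differential of the map $G\mapsto T_{F_G,\Delta}$. We construct $G$ directly from the prescribed tangent space. The bound (\ref{estimate}) enters through the same vanishing as in \cite{voisin}.

\begin{theo} (Voisin) For generic $X$, the subvariety $F_G\subset F$ is very moving.
\end{theo}
{\bf Proof.} Let $\Delta\in F$ be generic and let $N:=N_{\Delta/X}$, so that $T_{F,\Delta}=H^0(\Delta,N)$. The sequence
\begin{equation}\label{normal}
0\rightarrow N\rightarrow\mathcal{O}_\Delta(1)^{n-1}\rightarrow\bigoplus_i\mathcal{O}_\Delta(d_i)\rightarrow0
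\end{equation}
shows that $N$ has rank $m-1$ and degree $s-1$. By generic smoothness of $q$, the sections of $N$ generate it at some point of $\Delta\cong\mathbb{P}^1$, hence at every point. For each $z\in\Delta$, the subspaces $W\subset H^0(\Delta,N)$ of dimension $m-2$ which do not inject into the fiber $N_z$ thus form a subset of codimension $2$ in the Grassmannian. A generic $W$ therefore gives an exact sequence of vector bundles
$$0\rightarrow W\otimes\mathcal{O}_\Delta\rightarrow N\stackrel{g}{\rightarrow}\mathcal{O}_\Delta(s-1)\rightarrow0.$$
By (\ref{estimate}) we have $H^1(\Delta,\mathcal{O}_\Delta(s-1-d_i))=0$ for all $i$, so $g$ extends to the middle term of (\ref{normal}). In coordinates where $\Delta$ is $x_2=\ldots=x_n=0$, the extension is given by forms $g_2,\ldots,g_n$ of degree $s-2$ in $x_0,x_1$. The form $G:=\sum_{j\geq2}x_jg_j$ vanishes on $\Delta$, and its differential induces $g$ on $N$. Hence the Zariski tangent space $T_{F_G,\Delta}$ is ${\rm Ker}\,H^0(g)=W$.

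It remains to see that $G$ can be taken generic. Let $A$ be the space of forms of degree $s-1$, and let $I\subset F\times A$ be the set of pairs $(\Delta,G)$ with $G_{\mid\Delta}=0$. As a vector bundle over $F$, it is smooth and irreducible, of dimension $\dim A+m-2$. On the open set where $\dim T_{F_G,\Delta}=m-2$, the map $(\Delta,G)\mapsto T_{F_G,\Delta}$ to $Grass(m-2,T_F)$ is dominant by the above, and the projection to $A$ is a submersion. The pairs with $G$ generic thus form a dense open subset of $I$, which still dominates $Grass(m-2,T_F)$. By generic smoothness the corresponding $F_G$ are smooth, and they are deformations of one another.
\cqfd

\end{document}
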